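\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Cubic vertex-transitive graphs]{Cubic vertex-transitive graphs with an automorphism having at most three orbits: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik and Toledo determined the finite connected cubic vertex-transitive graphs on whose vertices some cyclic group of automorphisms has at most three orbits: there are five infinite families and the Tutte-Coxeter graph. Their proof depends on the classifications of cubic vertex-transitive bicirculants and tricirculants and on computer calculations. We give a short proof of the whole theorem, those two classifications included, that needs neither a computer nor any earlier classification. It averages over closed walks of length at most $8$ and examines two eigenspaces.
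\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A graph $\Gamma$ with a cyclic group $C\le\Aut(\Gamma)$ that has few vertex-orbits can be described by a handful of integers, and one would like to read its symmetry from them. If $C$ has one, two or three orbits, all of the same size, then $\Gamma$ is a \emph{circulant}, a \emph{bicirculant} or a \emph{tricirculant}. Among cubic graphs, vertex-transitivity was characterised for generalised Petersen graphs by Frucht, Graver and Watkins \cite{FGW}, for bicirculants by Pisanski \cite{bic}, and for tricirculants by Poto\v{c}nik and Toledo \cite{tri}, following the arc-transitive case \cite{KKMW}.

In \cite{PT}, Poto\v{c}nik and Toledo allowed the orbits to differ in size and obtained the theorem below (see \cite{large} for a sequel). Their proof passes through generalised voltage graphs, a computer-generated list of $25$ quotients and several classifications of cubic graphs of small girth, and it then appeals to \cite{bic} and \cite{tri}. The latter is itself a paper of $31$ pages, which relies on a computer census for the graphs with at most $48$ vertices.

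Our objective is to replace this entire chain by one elementary argument. The graphs in the statement are described in Definition~\ref{def:graphs}.

\begin{theorem}[{\cite[Theorem 1.1]{PT}}]
\label{the:vt}
Suppose that a cyclic group of automorphisms of a finite connected simple cubic graph $\Gamma$ has at most three vertex-orbits. Then $\Gamma$ is vertex-transitive precisely when it is isomorphic to the Tutte-Coxeter graph $\Gamma_{25}(10;1,3)$ or to one of the following:
\begin{enumerate}
\item $\Gamma_1(m;r)$, where $m\ge4$ is even, $r\in\{1,2\}$ and $\gcd(\frac m2,r)=1$;
\item $\Gamma_2(m;r,1)$, where $m\ge3$ and $r^2\equiv\pm1\pmod m$, or $(m,r)=(10,2)$;
\item $\Gamma_4(m;r,s)$, where $m\ge3$, $r\ne s$ and $\gcd(m,r,s)=1$;
\item $\Gamma_{22}(2k;2,1)$, where $k\ge3$ is odd;
\item $\Gamma_{23}(2k;r,1)$, where $k\equiv1\pmod4$ and $r=(k+3)/2$, or $k\equiv3\pmod4$ and $r=(3k+3)/2$, or $(k,r)=(2,0)$.
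\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:classical}
The graph $\Gamma_2(10;2,1)$ is the dodecahedron and $\Gamma_{23}(4;0,1)$ is the truncated tetrahedron. The vertex-transitivity of these two graphs and of the Tutte-Coxeter graph \cite{Tutte} is the only fact about particular graphs that we take for granted.
\end{remark}

Several of our tools have been used before. Counting $8$-cycles in generalised Petersen graphs goes back to \cite{FGW}; see also \cite{KK}. Comparing short cycles through different orbits is the method of \cite{tri,PT}. In particular, the alternatives in Lemma~\ref{lem:three} were found in \cite{tri} from a computer count, and the hexagons and pentagons of Section~\ref{sec:unequal} largely appear in \cite{PT}. Equation \eqref{eq:one} was solved by Guo and Mohar \cite{GM} by means of vanishing sums of roots of unity, and the factorisation \eqref{eq:det} was found by Damnjanovi\'c, Ba\v{s}i\'c, Pisanski and \v{Z}itnik \cite{nut} in their work on nut graphs. We prove all that we need of these results.

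The savings come from three sources. We apply the two spectral computations just mentioned to the question of vertex-transitivity, after which rough counts of closed walks suffice. We use automorphisms that fix long arcs to force a high degree of arc-transitivity. Finally, we treat families (4) and (5) together through an action of $S_3$. None of the arguments requires the graph to be large.

Sections~\ref{sec:graphs} and~\ref{sec:cyclic} collect general facts. In Section~\ref{sec:class} we define the graphs and divide the theorem into five claims. These are proved in Section~\ref{sec:bi} for bicirculants, in Section~\ref{sec:tri} for tricirculants, and in Section~\ref{sec:unequal} for orbits of unequal size.

\section{Concerning vertex-transitive graphs}
\label{sec:graphs}

Throughout, $\Gamma$ is a finite connected simple cubic graph, and permutations act on the right. A \emph{$j$-arc} is a walk $(x_0,\dots,x_j)$ with $x_{i-1}\ne x_{i+1}$ for $0<i<j$. An \emph{$\ell$-circuit} is a sequence $(x_0,\dots,x_{\ell-1})$ of vertices, its \emph{entries}, such that $x_i\sim x_{i+1}$ and $x_{i-1}\ne x_{i+1}$ for all $i\in\ZZ_\ell$. Circuits are counted as sequences. Their entries may repeat, which is why small graphs will need no separate treatment. The three lemmas of this section are standard.

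\begin{lemma}
\label{lem:average}
If $\Gamma$ is vertex-transitive and $X\subseteq\V(\Gamma)$, then among all entries of all $\ell$-circuits, the proportion lying in $X$ is $|X|/|\V(\Gamma)|$. If $\Gamma$ is arc-transitive, the analogous statement holds for sets of edges.
\end{lemma}

\begin{proof}
Automorphisms permute the $\ell$-circuits, so all vertices (respectively, all edges) occur equally often.
\end{proof}

\begin{lemma}
\label{lem:arcs}
Let $\Gamma$ be vertex-transitive and let $j\ge1$. Suppose that an automorphism fixes each vertex of a $j$-arc $(x_0,\dots,x_j)$ and swaps the two neighbours of $x_j$ other than $x_{j-1}$. Then either $\Aut(\Gamma)$ preserves a perfect matching, or $\Gamma$ is $(j+1)$-arc-transitive.
\end{lemma}

\begin{proof}
If $\Gamma$ is not arc-transitive, the stabiliser of each vertex $x$ fixes exactly one neighbour $x'$. The stabilisers of $x$ and $x'$ have the same order and hence coincide. Thus $x''=x$, and the edges $xx'$ form an invariant perfect matching.

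If $\Gamma$ is arc-transitive, we argue as in \cite{Tutte}. For $1\le i\le j$ the given automorphism fixes the $i$-arc $(x_{j-i},\dots,x_j)$ and swaps its two extensions. So transitivity on $i$-arcs implies transitivity on $(i+1)$-arcs.
\end{proof}

\begin{lemma}
\label{lem:small}
Let $\Gamma$ be vertex-transitive.
\begin{enumerate}
\item If two distinct vertices are \emph{twins}, that is, have the same neighbours, then $\Gamma\cong K_{3,3}$.
\item If a vertex lies in two triangles, then $\Gamma\cong K_4$.
\item If $\Gamma$ has $10$ or $14$ vertices, then it is a bicirculant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of the three neighbours of a vertex has a twin, necessarily among these three. So all three are twins.

(2) The triangles share an edge; call them $xyp$ and $xyq$. As $p$ lies in a second triangle, its third neighbour is adjacent to $x$ or $y$, and so equals $q$.

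(3) By Cauchy's theorem there is an automorphism of order $5$ or $7$, respectively. If it fixed a vertex, it would fix its neighbours, and hence every vertex. So it has two orbits of equal size.
\end{proof}

\section{Cyclic groups of automorphisms}
\label{sec:cyclic}

From now on $C=\langle g\rangle\le\Aut(\Gamma)$ has order $m$ and at most three vertex-orbits, named $U$, $V$, $W$. Whenever $m$ is even we put $k=m/2$.

\subsection{Coordinates and basic facts}

Choose a vertex $x_0$ in each orbit $X$, and write $x_i$ for its image under $g^i$, the index being read modulo $|X|$. Each $C$-orbit of edges has the form $\{x_iy_{i+j}:i\in\ZZ\}$, and we call $j$ its \emph{shift}. We use the following facts, often without comment.

\begin{enumerate}
\item[(C1)] If an orbit $X$ induces a matching, its edges are $x_ix_{i+|X|/2}$. If it induces a union of cycles, its edges are $x_ix_{i+r}$, where $2r\not\equiv0\pmod{|X|}$.
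\item[(C2)] No integer greater than $1$ divides all the orbit sizes and all the shifts, because $\Gamma$ is connected.
\item[(C3)] By changing the generator $g$, we can multiply all shifts by any unit of $\ZZ_m$.
\item[(C4)] A $C$-invariant perfect matching pairs an orbit that induces cycles with a different orbit of the same size. This follows from (C1).
\item[(C5)] If all edges between different orbits have shift $0$, then the \emph{reflection} $x_i\mapsto x_{-i}$ is an automorphism.
\end{enumerate}

\subsection{Eigenspaces}

Suppose that all orbits have size $m$. For a character $\chi$ of $\ZZ_m$, consider the functions $f\colon\V(\Gamma)\to\mathbb{C}$ satisfying $f(x_i)=\chi(i)f(x_0)$ on every orbit. These $m$ spaces form an orthogonal decomposition of $\mathbb{C}^{\V(\Gamma)}$. The adjacency operator preserves each of them, and acts on the vector $(f(u_0),f(v_0),\dots)$ by the Hermitian matrix $A_\chi$ whose $(X,Y)$-entry is the sum of $\chi(j)$ over all $j\in\ZZ_m$ with $x_0\sim y_j$.

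\begin{lemma}
\label{lem:kernel}
Let $B_\chi$ be an orthonormal basis of $\ker A_\chi$. If $\Gamma$ is vertex-transitive, then $\sum_\chi\sum_{\xi\in B_\chi}|\xi_X|^2$ does not depend on the orbit $X$.
\end{lemma}

\begin{proof}
The sum is $m$ times the diagonal entry at $x_0$ of the orthogonal projection onto the kernel of the adjacency operator. This projection commutes with all automorphisms.
\end{proof}

\section{The classification}
\label{sec:class}

\begin{definition}
\label{def:graphs}
The graphs below have the listed edges, for all $i\in\ZZ_m$. The parameters $r,s\in\ZZ_m$ are always assumed to give a connected simple cubic graph.
\[
\begin{array}{l|lllll}
\Gamma_1(m;r) & u_iu_{i+r} & u_iu_{i+k}\\
\Gamma_2(m;r,s) & u_iv_i & u_iu_{i+r} & v_iv_{i+s}\\
\Gamma_4(m;r,s) & u_iv_i & u_iv_{i+r} & u_iv_{i+s}\\
\Gamma_{22}(m;r,s) & u_iv_i & u_iw_i & u_iw_{i+r} & v_iv_{i+s} & w_iw_{i+k}\\
\Gamma_{23}(m;r,s) & u_iv_i & u_iw_i & u_iu_{i+k} & v_iw_{i+r} & v_iw_{i+s}\\
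\Gamma_{25}(m;r,s) & u_iv_i & u_iw_i & u_iu_{i+k} & v_iv_{i+r} & w_iw_{i+s}
\end{array}
\]
\end{definition}

The numbering follows Theorem~1.1 and Remark~1.2 of \cite{PT}. Thus, for odd $k$, families (4) and (5) are the families called $Y$ and $X$, respectively, in \cite{tri}. We first recover the lists of possible shapes from \cite{bic,tri}.

\begin{lemma}
\label{lem:shapes}
If the orbits of $C$ have equal size, then $\Gamma$ is a M\"obius ladder $\Gamma_1(n;1)$, a prism $\Gamma_2(n;1,1)$, or a graph $\Gamma_i(m;r,s)$ with $i\in\{2,4,22,23,25\}$.
\end{lemma}

\begin{proof}
The common size is $m$. For each pair of orbits, count the neighbours that a vertex of one has in the other. With two orbits, the counts $1$ and $3$ give $\Gamma_2$ and $\Gamma_4$. With three orbits, any two counts have sum at most $3$ and at most one count is $0$. After a suitable choice of $u_0,v_0,w_0$, the triples $(2,1,0)$, $(2,1,1)$ and $(1,1,0)$ give $\Gamma_{22}$, $\Gamma_{23}$ and $\Gamma_{25}$.

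There remain a single orbit, two orbits with count $2$, and the triple $(1,1,1)$. In these cases every vertex is adjacent to its image under $g^k$. Delete these edges and let $Z$ be one of the cycles that remain. By connectivity, $Z$ and its image under $g^k$ contain all vertices. If the two cycles differ, $\Gamma$ is a prism. Otherwise $g^k$ acts on $Z$ as an involution fixing no vertex and no edge. It is then the half-turn, and $\Gamma$ is a M\"obius ladder.
\end{proof}

Theorem~\ref{the:vt} will be deduced at the end of the paper from this lemma and the following claims.

\begin{claim}
\label{cl:2}
A vertex-transitive graph $\Gamma_2(m;r,s)$ is isomorphic to a member of family (2).
\end{claim}

\begin{claim}
\label{cl:25}
A vertex-transitive graph $\Gamma_{25}(m;r,s)$ is isomorphic to $\Gamma_{25}(10;1,3)$.
\end{claim}

\begin{claim}
\label{cl:22}
Up to isomorphism, the vertex-transitive graphs $\Gamma_{22}(m;r,s)$ are exactly the members of family (4).
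\end{claim}

\begin{claim}
\label{cl:23}
Up to isomorphism, the vertex-transitive graphs $\Gamma_{23}(m;r,s)$ are exactly the members of family (5).
\end{claim}

\begin{claim}
\label{cl:unequal}
If $\Gamma$ is vertex-transitive and the orbits of $C$ are not all of the same size, then $\Gamma$ is a circulant, a bicirculant or a tricirculant with respect to another cyclic group.
\end{claim}

In Sections~\ref{sec:bi} and~\ref{sec:tri}, equations between shifts are read in $\ZZ_m$.

\section{Bicirculants and the proof of Claim~\ref{cl:2}}
\label{sec:bi}

Let $\Gamma=\Gamma_2(m;r,s)$ be vertex-transitive, and call the edges $u_iv_i$ \emph{spokes}. We may interchange $r$ and $s$ or change their signs.

Suppose first that $\Aut(\Gamma)$ preserves the set of spokes. Then the cycles in $U$ and in $V$ have equal length, so $\langle r\rangle=\langle s\rangle=\ZZ_m$ and we may take $s=1$. An automorphism sending $v_0$ to $u_0$ sends $v_i$ to $u_{\pm ri}$, with a fixed sign, and hence $u_i$ to $v_{\pm ri}$. The image of the edge $u_0u_r$ shows that $r^2=\pm1$, as required.

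Assume from now on that the set of spokes is not preserved. It is the only $C$-invariant perfect matching, so Lemma~\ref{lem:arcs}, applied to the reflection, shows that $\Gamma$ is arc-transitive.

\subsection{The eigenvalue $1$}

The function equal to $1$ on $U$ and to $-1$ on $V$ is an eigenvector for the eigenvalue $1$. If this eigenvalue were simple, automorphisms would preserve the function up to sign, and so would preserve the spokes. The trivial character contributes the eigenvalue only once. Hence it occurs in $A_\chi$ for some non-trivial $\chi$, that is,
\begin{equation}
\label{eq:one}
(1-\alpha)(1-\beta)=1,\qquad\text{where }\alpha=2\operatorname{Re}\chi(r),\ \beta=2\operatorname{Re}\chi(s).
\end{equation}
Both factors lie in $[-1,3]$. If they were negative, both would equal $-1$ and $\chi$ would be trivial. So both are at least $1/3$, and $\alpha\le2/3$.

The same holds for every Galois conjugate of $\chi$. If $\chi(r)$ has order $q$, it follows that $2\cos(2\pi/q)\le2/3$, so $2\le q\le5$. For $q=2$ or $3$, the algebraic integer $1-\beta$ would equal $1/3$ or $1/2$. Thus $\chi(r)$, and likewise $\chi(s)$, has order $4$ or $5$. The two orders agree, because $\alpha=0$ exactly when $\beta=0$. So $\chi$ has order $q$, which therefore divides $m$ and is coprime to $r$ and $s$. If $q=5$, then \eqref{eq:one} forces $\alpha\ne\beta$. After changing the sign of $s$ if necessary,
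\begin{equation}
\label{eq:45}
4\mid m,\ r\text{ is odd},\ s\equiv r\ (\mathrm{mod}\ 4),
\quad\text{or}\quad
5\mid m,\ 5\nmid r,\ s\equiv 2r\ (\mathrm{mod}\ 5).
\end{equation}

\subsection{Circuits of length $8$}

Let $n_j$ be the number of $8$-circuits with $j$ steps along spokes, so that $j\in\{0,2,4\}$. Let $n_j'$ count those of them that begin with $(u_0,v_0)$. There are $2m$ directed spokes and $8$ positions, so $jn_j=16mn'_j$. Also $n_0=2mt$, where $t$ is the number of true equations among $8r=0$ and $8s=0$. Spokes are one third of the edges, so Lemma~\ref{lem:average} gives $\sum_j(3j-8)n_j=0$, or
\[
n_4'=n_2'+t.
\]
The circuit $(u_0,v_0,v_s,u_s,u_{r+s},v_{r+s},v_r,u_r)$, with the four choices of signs for $r$ and $s$, shows that $n'_4\ge4$. Moreover, $n_2'$ is twice the number of integer pairs $(x,y)$ with
\begin{equation}
\label{eq:xy}
xr+ys=0,\qquad x>0,\quad y\ne0,\quad x+|y|=6.
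\end{equation}
Hence either $t=2$, and then $m\mid8$, or \eqref{eq:xy} has at least two solutions.

In the second case of \eqref{eq:45}, a solution has $5\mid x+2y$, so the two solutions are $(2,4)$ and $(4,-2)$. They give $10r=10s=0$, so $m\in\{5,10\}$. One of $r,s$ is then a unit, and we may take $s=1$ and $r\in\{2,3\}$. These graphs are in family (2).

In the first case of \eqref{eq:45}, a solution has $4\mid x+y$, so it is $(1,-5)$, $(3,-3)$ or $(5,-1)$. If two of these are solutions, then by symmetry $r=5s$, and the other solution gives $24s=0$. So, whether or not $m\mid8$, we have $m\mid24$ and both $r$ and $s$ are units. Take $s=1$. Every unit modulo a divisor of $24$ has square $1$, so $r^2=1$. This proves Claim~\ref{cl:2}.\qed

\section{Tricirculants}
\label{sec:tri}

\subsection{The Tutte-Coxeter graph}

\begin{proof}[Proof of Claim~\ref{cl:25}]
There is no $C$-invariant perfect matching, since both $V$ and $W$ would have to be paired with $U$. The reflection fixes the $3$-arc $(v_k,u_k,u_0,v_0)$ and swaps $v_r$ with $v_{-r}$. By Lemma~\ref{lem:arcs}, $\Gamma$ is $4$-arc-transitive.

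So if $\Gamma$ has an $\ell$-circuit, then some $\ell$-circuit runs along $(v_0,v_r,\dots,v_{4r})$. If this circuit stays in $V$, then $\ell r=0$. Otherwise it has a run of at least five entries in $V$ with an entry in $U$ on either side, and $\ell\ge7$. If $\ell=8$, that run has six entries, since no vertex has two neighbours in $U$, and then $5r=k$. As $(u_0,v_0,v_r,u_r,u_{r+k},v_{r+k},v_k,u_k)$ is an $8$-circuit, we conclude:
\begin{enumerate}
\item[(a)] $8r=0$ or $5r=k$;
\item[(b)] if $\Gamma$ has an $\ell$-circuit with $\ell\in\{4,6\}$, then $\ell r=0$.
\end{enumerate}
The same holds for $s$. If $r=\pm s$, the circuit $(u_0,v_0,v_r,u_r,w_r,w_0)$ gives $6r=0$, and then (a) gives $2r=0$, contrary to (C1).

Now take an $8$-circuit beginning with $(w_k,u_k,u_0,v_0)$. Its fifth entry is in $V$ and its last is in $W$. The two entries between them lie in $(U,U)$, $(V,U)$ or $(U,W)$, which gives $r=\pm s$, $2r\pm s=k$ or $2s\pm r=k$. By symmetry we may assume that $s=k-2r$. If $8r=0$, then $4s=0$ and $W$ contains a $4$-circuit. By (b) we get $4r=0$, so $2s=0$, contrary to (C1). Hence $5r=k$ and $s=3r$. Thus $r$ generates $\ZZ_m$ and has order $10$, and we may take $r=1$.
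\end{proof}

\subsection{An action of $S_3$}

In each of the two remaining cases we shall find permutations $a$ and $b$ of $\V(\Gamma)$, both commuting with $g$, and an element $z\in C$ such that:
\begin{itemize}
\item the neighbours of each vertex $x$ are $x^a$, $x^b$ and $x^{b^{-1}}$, and $a^2=1$;
\item with $c=bz^{-1}$, the group $T=\langle a,c\rangle$ has order $6$ and induces the full symmetric group on $\{U,V,W\}$.
\end{itemize}
A walk is then specified by its first vertex and a word in $a$, $b$, $b^{-1}$. As a permutation, the word equals $\theta z^e$, where $\theta\in T$ is obtained by replacing $b$ with $c$, and $e$ is the sum of the exponents of $b$.

\begin{lemma}
\label{lem:S3}
If $z$ has order $k$, then $\Gamma$ is vertex-transitive. If $z$ has order $2k$, then a walk starting in the orbit $X$ is closed if and only if
\begin{enumerate}
\item $\theta=1$ and $e\equiv0\pmod{2k}$, or
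\item $\theta$ is the involution of $T$ preserving $X$, and $e\equiv k\pmod{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $T\langle z\rangle$ contains $a$ and $b$, so it is transitive. If $z$ has order $k$, this group has order at most $6k=|\V(\Gamma)|$ and is therefore regular. Its centraliser in the symmetric group on $\V(\Gamma)$ is then transitive, and it consists of automorphisms because it commutes with $a$ and $b$.

Let $z$ have order $2k$, so that $z^k=g^k$. For a closed walk, $\theta$ must preserve $X$. On the orbit that it preserves, $a$ is a fixed-point-free involution commuting with $g$, so it acts there as $g^k$. The same holds for its conjugates in $T$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:22}]
Let $\Gamma=\Gamma_{22}(m;r,s)$ be vertex-transitive. The circuit
\begin{equation}
\label{eq:hex}
(w_0,u_0,w_r,w_{r+k},u_k,w_k)
\end{equation}
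has more entries in $W$ than in $U$. By Lemma~\ref{lem:average}, some $6$-circuit has more entries in $U$ than in $W$. Each entry in $U$ is next to one in $W$, and successive entries in $U$ are separated by one or two entries in $W$ or by at least two in $V$. So this circuit has the pattern $(U,V,V,V,U,W)$, and $r=\pm2s$. We may assume that $r=2s$.

In any graph $\Gamma_{22}(m;2s,s)$, put $z=g^{s+k}$ and
\[
a\colon u_i\leftrightarrow v_i,\ w_i\leftrightarrow w_{i+k};
\qquad
b\colon v_i\mapsto v_{i+s},\ u_i\mapsto w_{i+2s},\ w_i\mapsto u_i.
\]
Then $b^2=z^2$, so $c^2=1$, and $ac$ has the cycles $(v_i,w_{i+s+k},u_{i+k})$. So Lemma~\ref{lem:S3} applies. Since $s+k$ and $k$ generate $\ZZ_m$, the order of $z$ is $k$ or $2k$. It is $k$ exactly when $k$ and $s$ are odd. In that case the graph is vertex-transitive and $s$ is a unit, and taking $s=1$ gives precisely family (4).

Suppose that $z$ has order $2k$. As $a$ and $c$ are involutions, the closed walks of odd length are those in part (2) of Lemma~\ref{lem:S3}, and they have $|e|\ge k$. We list the shortest ones up to rotation and reversal. If $k$ is odd, they have the word $b^k$ and $\theta=c$, so they lie in $V$. If $k$ is even, they have the word $ab^k$ and $\theta=a$, so they start in $W$ and avoid $V$. In both cases some vertices lie on a shortest odd closed walk and others do not, so the graph is not vertex-transitive.
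\end{proof}

\subsection{The graphs $\Gamma_{23}(m;r,s)$}

Put $d=r-s$, and note that interchanging $r$ and $s$ does not change the graph.

\begin{lemma}
\label{lem:three}
If $\Gamma_{23}(m;r,s)$ is vertex-transitive then, up to interchanging $r$ and $s$,
\[
\textup{(i)}\ \ 3s-2r=k,\qquad\text{or}\qquad\textup{(ii)}\ \ s=3r,\qquad\text{or}\qquad\textup{(iii)}\ \ 4d=0.
\]
\end{lemma}

\begin{proof}
Suppose not. Every vertex has exactly one neighbour in $U$. So a circuit meeting $U$ alternates between \emph{visits} to $U$, of one or two entries, and \emph{excursions} into $V\cup W$, of at least two entries. A visit of one entry leads from $v_i$ to $w_i$ or back. An excursion alternates between $V$ and $W$ and uses the shifts $r$ and $s$ in turn. If it starts in $V$, it changes the index as follows; if it starts in $W$, the signs are reversed.
\[
\begin{array}{c|c|c|c|c}
\text{entries}&2&3&4&6\\\hline
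\text{change}&r\text{ or }s&\pm d&2r-s\text{ or }2s-r&3r-2s\text{ or }3s-2r
\end{array}
\]

Let $n_j$ be the number of $8$-circuits with $j$ entries in $U$, and let $n_j'$ count those of them that begin at $u_0$. Then $jn_j=8mn_j'$. We have $n_0=0$ because (iii) fails, and $n_1=0$ because an excursion of seven entries ends in the orbit where it starts. Lemma~\ref{lem:average} gives $\sum_j(3j-8)n_j=0$. Hence $2n_2\ge4n_4$, that is, $n_2'\ge n_4'$.

Let $t$ be the number of true equations among $2r=0$ and $2s=0$. As (i) fails, a circuit counted by $n'_2$ has two excursions. If both have three entries, the first can be chosen in four ways, and it determines the second because $2d\ne0$. If they have two and four entries, the total change of index is, up to sign, one of $3r-s$, $3s-r$, $2r$, $2s$. Each of these expressions arises from four walks, given by the choice of the first step and of the order of the excursions. As (ii) fails, $n_2'=4+4t$.

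On the other hand, start with $(u_0,u_k)$, make any of the four excursions with two entries to reach $u_{k+x}$, where $x\in\{\pm r,\pm s\}$, and step to $u_x$. Some excursion with two entries now leads back to $u_0$, and two such excursions do if $2x=0$. These circuits and their reverses show that $n_4'\ge2(4+2t)>n_2'$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:unit}
If $\Gamma_{23}(m;r,s)$ is vertex-transitive, then it is isomorphic to $\Gamma_{23}(m;k+3,k+2)$.
\end{lemma}

\begin{proof}
For a character $\chi$, let $\alpha,\beta,\delta,\varepsilon$ be its values at $r,s,d,k$, and put $\zeta=\alpha+\beta$. Then $\varepsilon=\pm1$, $|\zeta|=|1+\delta|$ and $\bar\zeta=\zeta/(\alpha\beta)$. We have
\begin{equation}
\label{eq:det}
A_\chi=\begin{pmatrix}\varepsilon&1&1\\1&0&\zeta\\1&\bar\zeta&0\end{pmatrix},
\qquad
\det A_\chi=\zeta+\bar\zeta-\varepsilon\zeta\bar\zeta=\bar\zeta(\alpha-\varepsilon)(\beta-\varepsilon).
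\end{equation}
Call $\chi$ \emph{singular} if this determinant vanishes, that is, if $\delta=-1$, $\alpha=\varepsilon$ or $\beta=\varepsilon$. The kernel of $A_\chi$ is then spanned by one unit vector $\xi$, and the equation $A_\chi\xi=0$ gives $|\xi_V|=|\xi_W|$ and $|\xi_U|=|\zeta||\xi_V|$. Hence
\[
|\xi_U|^2-|\xi_V|^2=\frac{|\zeta|^2-1}{|\zeta|^2+2},
\]
which equals $\frac12$, $-\frac12$, $0$, $\frac14$ when $\delta$ has order $1$, $2$, $3$, $4$.

By Lemma~\ref{lem:three}, no other order occurs for singular $\chi$. Indeed, in case (i) we have $r+k=3d$ and $s+k=2d$, so $\delta$ has order at most $3$. The same is true in case (ii), where $\delta=\alpha^{-2}$ and $\delta^3=\beta^{-2}$. In case (iii), $\delta^4=1$. So if $N_j$ counts the singular characters for which $\delta$ has order $j$, then Lemma~\ref{lem:kernel} says that
\begin{equation}
\label{eq:N}
2N_1+N_4=2N_2.
\end{equation}

The trivial character shows that $N_1\ge1$, so $N_2>0$. Thus $d$ has even order, and $N_2$ is the index of $\langle d\rangle$ in $\ZZ_m$. A non-trivial character counted by $N_1$ would have $\alpha=\beta=\varepsilon=-1$. Then $r$, $s$, $k$ would be odd, and $d$ would have odd order. So $N_1=1$.

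Suppose that $\chi$ is counted by $N_4$. Then $d$ has order $4$, so $k=2d$, $\varepsilon=-1$, and one of $\alpha,\beta$ is $-1$. Thus $\chi$ is one of the two characters of order $4$, and $N_4=2$. By \eqref{eq:N}, $m/4=N_2=2$. But then $k=4$ and $\varepsilon=1$, a contradiction.

Hence $N_4=0$ and $N_2=1$, so $d$ generates $\ZZ_m$. This excludes (ii), where $d$ is even. In case (iii) it gives $m=2$ and $\{r,s\}=\{0,1\}$, or $m=4$. If $m=4$, then $2\notin\{r,s\}$ because $N_4=0$, so one of $r,s$ is $0$ and the other is odd. For both values of $m$, (i) holds as well, up to interchanging $r$ and $s$. So we may assume (i) and take $d=1$, which gives $r=k+3$ and $s=k+2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:23}]
By Lemma~\ref{lem:unit}, it suffices to examine $\Gamma_{23}(m;k+3,k+2)$. Put $z=g^{k+1}$ and
\[
a\colon u_i\leftrightarrow u_{i+k},\ v_i\leftrightarrow w_{i+k+2};
\qquad
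b\colon u_i\mapsto v_i,\ v_i\mapsto w_{i+k+3},\ w_i\mapsto u_i.
\]
Then $b^3=g^{k+3}=z^3$ and $(ab)^2=g^2=z^2$. So $c^3=(ac)^2=1$, and Lemma~\ref{lem:S3} applies.

If $k$ is odd, then $z$ has order $k$ and the graph is vertex-transitive. Dividing the shifts by the unit $k+2$, we obtain $s=1$ and an even $r$ with $2r=k+3$. This is the value of $r$ in family (5). If $k=2$, the graph is the truncated tetrahedron $\Gamma_{23}(4;0,1)$.

Let $k\ge4$ be even, so that $z$ has order $2k$. Every closed walk has $e$ even. Its length is therefore odd exactly when $a$ occurs an odd number of times, which is part (2) of Lemma~\ref{lem:S3}. Up to rotation and reversal, the shortest odd closed walks thus have the word $ab^k$ and start in the one orbit preserved by the involution $ac^k$. Together they use all the edges $xx^b$, but only one of the two $C$-orbits of edges $xx^a$. The unused edges cover either $U$ alone or $V\cup W$ alone, so the graph is not vertex-transitive.
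\end{proof}

\section{Orbits of unequal size and the proof of Theorem~\ref{the:vt}}
\label{sec:unequal}

\begin{proof}[Proof of Claim~\ref{cl:unequal}]
We may assume that $\Gamma$ is not one of the circulants $K_4$ and $K_{3,3}$. By Lemma~\ref{lem:small}, it then has no twins and no vertex in two triangles, and we are done whenever it has $10$ or $14$ vertices.

Let $x_0\sim y_0$ lie in orbits with $|X|<|Y|$, and put $D=\gcd(|X|,|Y|)$. Then $x_i\sim y_j$ whenever $i\equiv j\pmod D$, so $|X|/D<|Y|/D\le3$. If $|X|=2D$, then $x_0$ and $x_D$ are twins. Hence $|Y|=p|X|$ with $p\in\{2,3\}$. There is no room for a second orbit of edges between $X$ and $Y$. So each vertex of $X$ has $p$ neighbours in $Y$, and each vertex of $Y$ has one in $X$. We write $X\to_pY$.

Choose $V\to_pU$ with $U$ an orbit of maximum size and $v_i\sim u_i$, and put $n=|V|$. A vertex of $V$ has at most one further neighbour, so $V$ is adjacent to no other larger orbit. It follows that every orbit size divides $|U|$, and $m=|U|=pn$. We distinguish three cases according to the two neighbours of $u_0$ outside $V$.

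\medskip
\noindent\textbf{Case A: both lie in $U$.} Then $u_i\sim u_{i\pm r}$, and
\begin{equation}
\label{eq:hexA}
(v_0,u_0,u_r,v_r,u_{r+n},u_n)
\end{equation}
is a $6$-circuit. If some $6$-circuit inside $U\cup V$ has at most one entry in $V$, then
\begin{equation}
\label{eq:fewV}
6r\equiv0\quad\text{or}\quad4r\equiv\pm n\pmod m.
\end{equation}

Let $p=3$. There are then only two orbits, and $V$ contains a quarter of the vertices but a third of the entries of \eqref{eq:hexA}. So \eqref{eq:fewV} holds by Lemma~\ref{lem:average}. As $\gcd(r,n)=1$, we get $n\mid4$. Moreover $3\nmid r$, for otherwise \eqref{eq:fewV} would force $2r\equiv0\pmod m$. So we may take $r=1$. For $n=1$ and $n=2$ we obtain $K_4$ and the cube $\Gamma_2(4;1,1)$. For $n=4$ we obtain $\Gamma_2(8;3,1)$, whose vertices, marked with primes, are
\begin{align*}
(u'_0,\dots,u'_7)&=(u_{11},v_1,u_3,u_{10},u_5,v_3,u_9,u_4),\\
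(v'_0,\dots,v'_7)&=(u_0,u_1,u_2,v_2,u_6,u_7,u_8,v_0).
\end{align*}

Let $p=2$. By (C4) there is no $C$-invariant perfect matching, and $g^n$ fixes $v_0$ and swaps $u_0$ with $u_n$. So $\Gamma$ is arc-transitive by Lemma~\ref{lem:arcs}, and every edge lies on a $6$-circuit. The third neighbour of $v_0$ is either $v_{n/2}$ or a vertex $w_0$ of a third orbit. This leaves four possibilities.

\smallskip
\emph{$V$ induces a matching.} A $6$-circuit through $v_0v_{n/2}$ has the pattern $(V,V,U,U,U,U)$, so $3r\equiv n/2\pmod n$. As $\gcd(r,n/2)=1$, we get $n\in\{2,6\}$ and $r$ is odd, so we may take $r=1$. For $n=2$ we obtain $K_{3,3}$. For $n=6$ we obtain the Pappus graph $\Gamma_{22}(6;2,1)$, with
\begin{align*}
(u'_0,\dots,u'_5)&=(v_3,u_{11},u_2,v_4,u_8,u_5),\\
(v'_0,\dots,v'_5)&=(v_0,u_0,u_1,v_1,u_7,u_6),\\
(w'_0,\dots,w'_5)&=(u_9,v_5,u_3,u_{10},v_2,u_4).
\end{align*}

\emph{$|W|=n$.} Then $W$ induces cycles, so $g^n$ fixes arbitrarily long arcs ending with $(w_0,v_0)$. By Lemma~\ref{lem:arcs}, the finite group $\Aut(\Gamma)$ is transitive on $j$-arcs for every $j$. This is impossible, as the number of $j$-arcs is unbounded.

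\smallskip
\emph{$W\to_2V$.} Then $w_0\sim w_{n/4}$. A $6$-circuit through this edge has the pattern $(W,W,V,U,U,V)$, so $r\equiv n/4\pmod{n/2}$. By (C2), $n=4$, and $\Gamma$ has $14$ vertices.

\smallskip
\emph{$W\to_3V$.} The $6$-circuits meeting $W$ have the pattern $(W,V,U,U,U,V)$, so $2r\equiv\pm n/3\pmod n$. They have fewer than twice as many entries in $U$ as in $V$. By Lemma~\ref{lem:average}, some other $6$-circuit has more than twice as many, so \eqref{eq:fewV} holds. As $n\nmid4r$, we get $6r\equiv0\pmod{2n}$. By (C2), $n=3$, and $\Gamma$ has $10$ vertices.

\medskip
\noindent\textbf{Case B: they are $u_k$ and $w_0$.} Suppose that $W\to_qU$. If $p=q=3$, then $v_0$ and $w_0$ are twins. If $p=q=2$, then $u_0$ lies in two triangles. If $p\ne q$, then $u_0$ lies in a triangle but the vertices of the orbit of size $m/3$ do not. Hence $|W|=m$, and $W$ induces cycles, say $w_i\sim w_{i\pm r}$.

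Let $p=2$. Then $v_0u_0u_k$ is a triangle, so each vertex lies in exactly one triangle. The edges in no triangle form a perfect matching $M$ on which $\Aut(\Gamma)$ is transitive. It consists of the edges $u_iw_i$ and the edges inside $V$. Every second edge of the circuit $(u_0,w_0,w_r,u_r,u_{r+k},w_{r+k},w_k,u_k)$ is in $M$, so there is also such an alternating circuit $(x_0,\dots,x_7)$ with $x_0,x_1\in V$. Going forwards, $x_2,x_3,x_4,x_5$ lie in $U,W,W,U$. Going backwards, $x_7,x_6,x_5$ lie in $U,W,W$. This is a contradiction.

Let $p=3$. No $C$-invariant matching covers $V$, and the reflection fixes $(w_k,u_k,u_0,w_0)$ and swaps $w_r$ with $w_{-r}$. So $\Gamma$ is $4$-arc-transitive. As $(v_0,u_0,u_k,v_k,u_{k+n},u_n)$ is a $6$-circuit, some $6$-circuit begins with $(u_0,w_0,w_r,w_{2r},w_{3r})$. Its last entry must be $u_k$, so $3r\equiv k\pmod m$. Then $m/6$ divides $r$, $k$ and $n$. By (C2), $m=6$, and $\Gamma$ has $14$ vertices.

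\medskip
\noindent\textbf{Case C: they are $w_0$ and $w_r$.} Then $|W|=m$ and $w_i\sim w_{i+k}$.

Let $p=2$, so that $n=k$ and $v_0\sim v_{n/2}$. The $5$-circuits $(v_0,u_0,w_j,w_{j+k},u_k)$ with $j\in\{0,r\}$ use all three edges at $u_0$. So $v_0v_{n/2}$ also lies on a $5$-circuit, necessarily with the pattern $(V,V,U,W,U)$. Thus $r\equiv n/2\pmod n$. By (C2), $n=2$, and $\Gamma$ has $10$ vertices.

Let $p=3$. A $6$-circuit meeting $V$ has the pattern $(V,U,W,U,W,U)$, with three entries in $U$ for its one entry in $V$. The circuit \eqref{eq:hex} meets $U$ but not $V$. So altogether the $6$-circuits have more than three times as many entries in $U$ as in $V$, contrary to Lemma~\ref{lem:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:vt}]
Let $\Gamma$ be vertex-transitive. By Claim~\ref{cl:unequal} we may assume that the orbits of $C$ have equal size, so Lemma~\ref{lem:shapes} applies. M\"obius ladders, prisms and the graphs $\Gamma_4(m;r,s)$ belong to families (1), (2) and (3), respectively. The other four shapes are covered by Claims~\ref{cl:2}--\ref{cl:23}.

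Conversely, $C$ itself is transitive in family (1). In family (2) with $r^2\equiv\pm1$, the automorphism $u_i\mapsto v_{ri}$, $v_i\mapsto u_{ri}$ swaps the two orbits of $C$. In family (3), so does $u_i\leftrightarrow v_{-i}$. Families (4) and (5) are vertex-transitive by Claims~\ref{cl:22} and~\ref{cl:23}. The two graphs that remain are the dodecahedron and the Tutte-Coxeter graph of Remark~\ref{rem:classical}.
\end{proof}

\end{document}
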